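\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\X}{{\rm x}}
\newcommand{\Y}{{\rm y}}
\newcommand{\Z}{{\rm z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Relativistic multi-fluid dynamics:\\ the initial-value problem for any number of fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carter's variational theory is the standard description of interpenetrating relativistic fluids. We study its nonlinear initial-value problem, coupled to the Einstein equations, for any number of fluids with entrainment, vorticity, resistivity and reactions. The problem is locally well posed and causal if sound is no faster than light and every fluid moves subsonically. Near equilibrium this requires only the known thermodynamic stability conditions. Splitting each of the $N$ momenta into $N$ pieces gives a symmetric hyperbolic system under a convexity condition, which for two fluids is the subsonic condition itself. In the original variables no such form exists in general. Finally, we show that the subsonic condition is sharp. Beyond it, sound resonates with vorticity, and generic Sobolev perturbations within a family of constraint-satisfying data have no solution of the same regularity. This can happen for arbitrarily weak entrainment, while all characteristic speeds are real and subluminal.
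\end{abstract}

\section{Introduction}

\subsection{Setting the scene}

Superfluid neutron stars and heat-conducting matter contain several components, each with its own velocity. The variational theory of such systems is due to Carter \cite{C89,C91} and is the main subject of the review by Andersson and Comer \cite{AC}. That review derives the equations of motion and finds the sound speeds on a comoving background. To use the equations for prediction one must also know that initial data determine a solution, and that the solution respects causality, when the fluids rotate and move through each other.

For a single fluid the proof rests on the energy measured in the rest frame. With several fluids there is no common rest frame. Each fluid carries its own vorticity at its own velocity, and entrainment couples that vorticity to the sound waves. We deal with this coupling in three steps.
\begin{enumerate}
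\item We prove local well-posedness and causality of the Einstein--multi-fluid system at all subsonic states (Theorem~\ref{t1}).
\item We give a symmetric hyperbolic formulation in an enlarged set of variables, and show that the original variables generally admit none (Theorem~\ref{t2}).
\item We prove nonlinear ill-posedness beyond the subsonic range (Theorem~\ref{t3}). For two and three fluids this leads to a necessary and sufficient condition (Theorem~\ref{t4}).
\end{enumerate}

\subsection{A brief history of the problem}

Hiscock and Lindblom \cite{HL} connected stability, causality and hyperbolicity for linear perturbations in Israel--Stewart theory. Olson and Hiscock \cite{OH} then showed that Carter's simplest heat-conduction model can fail these tests. Gavassino \cite{G} obtained the conditions for any number of currents, again for linear perturbations of equilibrium. Plane waves on a relative flow reveal a two-stream instability \cite{SLAC}. It sets in only after a sound mode has reversed direction, at Landau's critical velocity \cite{HSS}, although viscosity can trigger growth already at that velocity \cite{AS}.

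Nonlinear results are more recent. Cordeiro et al.\ \cite{CSBDN} prove local well-posedness for Einstein--Israel--Stewart theories. The work closest to ours is that of Feng, Most and Gavassino \cite{FMG}. They derive necessary and sufficient conditions for nonlinear causality and strong hyperbolicity of a two-current superfluid with entrainment and vortex dynamics. They also show that common models of vortex drag are ill posed without line tension. Vortex forces lie outside the class treated here. Our algebraic conditions for two currents may overlap with theirs; we have not compared them in detail, and claim no priority for that special case. To our knowledge the existence theorem for general $N$, the symmetric formulation and the non-existence theorem are new.

Several of our tools have precedents. Gavrilyuk, Gouin and Perepechko \cite{GGP} symmetrized the Newtonian two-fluid equations for irrotational flow. Duch\^ene \cite{D} used a symmetrizer that depends on the wave vector for multilayer shallow water, and the Baer--Nunziato model has a symmetric form away from a sonic resonance \cite{CHSS}. Testing a Cauchy problem with high-frequency packets is classical; see \cite{St}, and \cite{LNT} for nonlinear results.

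\subsection{Notation and conventions}

The signature is $-+++$. Greek indices are spacetime indices and $i,j$ are spatial, and both are summed when repeated. A dot denotes spacetime contraction. The labels $\X,\Y,\Z$ run over $N\ge2$ fluids and are summed only where shown. The standard basis of $\mathbb R^N$ is $\one_\X$, and $a\odot b=ab^T+ba^T$. For $a\in\mathbb R^N$ and a covector $k$, we write $a\otimes k$ for the $N$ covectors $a^\X k$. Time slices are spacelike, $\tau=\dd t$, and $\xi$ is a covector with $\xi_0=0$. The Sobolev index $q\ge3$ is an integer.

\section{The Multi-Fluid Equations}

We take as variables the momenta $\mu^\X_\nu$ and any number of scalars $s^I$, such as an entropy per particle. Each scalar is carried by one fluid, which we indicate by $I\in\X$. A value of $U=(\mu^\X_\nu,s^I)$ is a \emph{state}. The equation of state gives the generalized pressure $\Psi$ as a smooth function of $s^I$ and $\sigma^{\X\Y}=-\mu^\X\cdot\mu^\Y$:
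\begin{equation}
\dd\Psi=\tfrac12\sum_{\X,\Y}K_{\X\Y}\,\dd\sigma^{\X\Y}+\sum_I\theta_I\,\dd s^I,\qquad K=K^T .
\end{equation}
The currents and the stress-energy tensor are
\begin{equation}
n_\X^\nu=-\frac{\partial\Psi}{\partial\mu^\X_\nu}=\sum_\Y K_{\X\Y}\mu^{\Y\nu},\qquad
T^\nu{}_\rho=\Psi\delta^\nu{}_\rho+\sum_\X n_\X^\nu\mu^\X_\rho .
\end{equation}
The off-diagonal part of $K$ describes entrainment. The master function of \cite{AC} is the Legendre transform $\Lambda=\Psi+\sum n_\X\cdot\mu^\X$. We consider only states in which all currents are timelike and future directed.

The equations of motion are
\begin{align}
\nabla_\nu n_\X^\nu&=\Gamma_\X,\label{e1}\\
n_\X^\nu(\partial_\nu\mu^\X_\rho-\partial_\rho\mu^\X_\nu)+\sum_{I\in\X}\theta_I\partial_\rho s^I&=F^\X_\rho,\label{e2}\\
n_\X^\nu\partial_\nu s^I&=Q^I\qquad(I\in\X).\label{e3}
\end{align}
The sources are arbitrary smooth covariant functions of the state such that
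\begin{equation}
n_\X\cdot F^\X=\sum_{I\in\X}\theta_IQ^I,\qquad \sum_\X(F^\X_\rho+\Gamma_\X\mu^\X_\rho)=0 .\label{compat}
\end{equation}
The first relation makes the time component of (\ref{e2}) a consequence of its spatial components and (\ref{e3}). The second gives $\nabla_\nu T^\nu{}_\rho=0$. Vanishing sources give the conservative models of \cite{AC}. Nonzero sources cover Carter's resistivities and reactions, and hence his model of heat conduction.

\section{Sound Waves and Vorticity Waves}

\subsection{The characteristic matrix}\label{s:char}

Define
\begin{equation}
G^{\nu\rho}_{\X\Y}=\frac{\partial n^\nu_\X}{\partial\mu^\Y_\rho}=G^{\rho\nu}_{\Y\X},\qquad
H^\nu_{\X I}=\frac{\partial n^\nu_\X}{\partial s^I},\qquad
W_{\X\Y}(k)=G^{\nu\rho}_{\X\Y}k_\nu k_\rho .
\end{equation}
Thus $W(k)$ is a symmetric $N\times N$ matrix. As a bilinear form on variations of the momenta,
\begin{equation}
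G(Y,Z)=\sum_{\X,\Y}K_{\X\Y}\,Y^\X\cdot Z^\Y-\Psi''\big(\delta\sigma(Y),\delta\sigma(Z)\big),\label{G}
\end{equation}
where $\Psi''$ is the Hessian with respect to $\sigma$. We will often use
\begin{equation}
\delta\sigma(a\otimes k)=-a\odot p(k),\qquad p^\X(k)=\mu^\X\cdot k .
\end{equation}
In particular $W(k)=(k\cdot k)K$ whenever $p(k)=0$.

On a variation $V=(Z^\X_\nu,S^I)$ of the state, the principal symbol $P(k)$ of (\ref{e1})--(\ref{e3}) has the rows
\begin{align}
\mathsf C_\X&=k_\nu\Big(\sum_\Y G^{\nu\rho}_{\X\Y}Z^\Y_\rho+\sum_IH^\nu_{\X I}S^I\Big),\label{rC}\\
\mathsf E^\X_\rho&=(n_\X\cdot k)Z^\X_\rho-k_\rho\Big(n_\X\cdot Z^\X-\sum_{I\in\X}\theta_IS^I\Big),\label{rE}\\
\mathsf T^I&=(n_\X\cdot k)S^I\qquad(I\in\X).\label{rT}
\end{align}
Since $n_\X\cdot\mathsf E^\X=\sum_{I\in\X}\theta_I\mathsf T^I$, we may omit $\mathsf E^\X_0$, and $P(k)$ is then square.

Suppose that $W(\tau)$ is invertible. If $P(\tau)V=0$, the rows give in turn $S^I=0$, $Z^\X_i=0$ and $Z^\X_0=0$. Hence the equations can be written
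\begin{equation}
\partial_tU+A^j(U,g)\,\partial_jU=B(U,g,\partial g),\qquad A(\xi)=A^j\xi_j=P(\tau)^{-1}P(\xi).\label{evol}
\end{equation}

Let $\omega_\X=n^i_\X\xi_i/n^0_\X$. Let $\pi_\X V$ consist of the $S^I$ with $I\in\X$ and the part of $Z^\X_i$ perpendicular to $\xi$ in the Euclidean coordinate metric. Equations (\ref{rE}) and (\ref{rT}) give
\begin{equation}
\pi_\X A(\xi)=\omega_\X\pi_\X .\label{kelvin}
\end{equation}
This expresses the transport of vorticity and composition by each fluid.

It follows that $A(\xi)$ preserves the \emph{acoustic subspace} ${\cal A}=\bigcap_\X\ker\pi_\X$. Choose any real $w$ and put $\kappa=\xi-w\tau$. An element of ${\cal A}$ has $S=0$ and $Z=\alpha\otimes\tau+\beta\otimes\kappa$. The relation $V'=(A(\xi)-w)V$ means $P(\tau)V'=P(\kappa)V$, and (\ref{rE}) and (\ref{rC}) reduce this to
\begin{equation}
\beta'=-\alpha,\qquad W(\tau)\alpha'=M\alpha+W(\kappa)\beta,\label{acoustic}
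\end{equation}
with the symmetric matrix $M=G^{\nu\rho}(\kappa_\nu\tau_\rho+\tau_\nu\kappa_\rho)$. The eigenvalues of $A(\xi)$ are therefore the $\omega_\X$ and the $2N$ sound frequencies that solve $\det W(\xi-\omega\tau)=0$. Equation (\ref{acoustic}) also shows that $A(\xi)$ is symmetric on ${\cal A}$ with respect to the quadratic form
\begin{equation}
{\cal Q}_\kappa=-\alpha^TW(\tau)\alpha+\beta^TW(\kappa)\beta .\label{Q}
\end{equation}

\subsection{Subsonic states}

We call a state \emph{subsonic} if
\begin{itemize}
\item[(C)] $W(k)$ is negative definite for every timelike $k$, and
\item[(S)] for each $\Y$, $W(k)$ is positive definite for every nonzero $k\perp n_\Y$.
\end{itemize}
Condition (C) keeps sound within the light cone. Condition (S) says that, in the rest frame of each fluid, $N$ sound waves travel forwards and $N$ backwards along every direction. We call (C) \emph{strict} if it also holds for nonzero null $k$. By compactness, strict (C) and (S) survive small changes of the state and $C^2$-small changes of $\Psi$.

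For $N\le3$ there is a unit spacelike $k_*$ orthogonal to all the momenta. Then $W(k_*)=K$, so (S) implies $K>0$. In this case (C) cannot be avoided either. For timelike $\tau\perp k_*$ we have $W(k_*-\omega\tau)=K+\omega^2W(\tau)$. If $K>0$, real and finite sound speeds force $W(\tau)<0$. If no timelike covector is characteristic, this sign persists throughout the timelike cone.

\subsection{The comoving case}\label{s:comoving}

Let all momenta be parallel, and work in their rest frame. Then
\begin{equation}
W(\xi-\omega\tau)=|\xi|^2K-\omega^2\chi,
\end{equation}
where $\chi$ is the Jacobian of the densities with respect to the chemical potentials. Strict (C) and (S) become $\chi>K>0$, or $K^{-1}>\chi^{-1}>0$. Here $K^{-1}$ is the entrainment matrix and $\chi^{-1}$ is the Hessian of the energy density. These are exactly the stability conditions in Eq.~(52) of \cite{G}. Every equilibrium that satisfies them thus has a neighbourhood of subsonic states.

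\subsection{The two-fluid case}

Let $N=2$ and $K>0$. In the rest frame of fluid $\Y$, let $e$ be a unit vector along the relative flow. For $k\perp n_\Y$ we have $p(k)=(k\cdot e)p(e)$. For $k,\eta\perp n_\Y$, Eq.~(\ref{G}) therefore gives
\begin{equation}
G(a\otimes k,b\otimes\eta)=(k\cdot\eta)\,a^TKb-(k\cdot e)(\eta\cdot e)\,a^TLb,\label{collinear}
\end{equation}
where $a^TLb=\Psi''(a\odot p(e),b\odot p(e))$. The matrix $L$ depends on $\Y$. With $\X$ the other fluid, define
\begin{equation}
{\cal M}_\Y=\text{largest eigenvalue of }K^{-1}L,\qquad
\Delta_\Y=K_{\Y\Y}L_{\Y\X}-K_{\Y\X}L_{\Y\Y}.
\end{equation}
Condition (S) is then simply ${\cal M}_1<1$ and ${\cal M}_2<1$. We will see that $\Delta_\Y$ measures the coupling between sound and the vorticity of fluid $\Y$.

\section{The Initial-Value Problem}

\subsection{Separating vorticity from sound}\label{s:sym}

The eigenvalues of $A(\xi)$ cross as $\xi$ varies, for instance when $\xi$ is normal to a relative velocity. Diagonalizability at each point is then not enough for the nonlinear existence theory. We construct a symmetrizer that stays smooth through all crossings.

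Take a subsonic state and $|\xi|=1$. The covector $\kappa_\Y=\xi-\omega_\Y\tau$ is orthogonal to $n_\Y$, so $W(\kappa_\Y)>0$. Let $(\eta_i,S^I)$ be in the range of $\pi_\Y$, and fix $\eta_0$ by $n_\Y\cdot\eta=\sum_{I\in\Y}\theta_IS^I$. Define ${\cal R}_\Y(\eta_i,S^I)$ to be the variation with these $S^I$, all other scalars zero, and
\begin{equation}
Z=\one_\Y\otimes\eta+b\otimes\kappa_\Y,\qquad
\big(W(\kappa_\Y)b\big)_\X=-\kappa_{\Y\nu}\Big(G^{\nu\rho}_{\X\Y}\eta_\rho+\sum_{I\in\Y}H^\nu_{\X I}S^I\Big).\label{R}
\end{equation}
This variation is annihilated by $P(\kappa_\Y)$. The rows $\mathsf C_\X$ vanish by the choice of $b$, and $\mathsf E^\Y$ vanishes by the choice of $\eta_0$. For $\X\ne\Y$, the row $\mathsf E^\X$ vanishes because $Z^\X$ is parallel to $\kappa_\Y$. Each $\mathsf T^I$ has a vanishing factor. Thus
\begin{equation}
A(\xi){\cal R}_\Y=\omega_\Y{\cal R}_\Y,\qquad \pi_\X{\cal R}_\Y=\delta_{\X\Y}\,{\rm Id}.
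\end{equation}
The space of variations is the direct sum of ${\cal A}$ and the ranges of the ${\cal R}_\Y$, and $A(\xi)$ preserves each summand. Consequently $A(\xi)$ is symmetric with respect to
\begin{equation}
{\cal S}(V)={\cal Q}_{\kappa_1}\Big(V-\sum_\Y{\cal R}_\Y\pi_\Y V\Big)+\sum_\Y|\pi_\Y V|^2 .\label{S}
\end{equation}
By (C) and (S) this form is positive definite. It is smooth in the state, the metric and $\xi$, because the only matrices inverted in its construction are the $W(\kappa_\Y)$. No assumption on multiplicities was needed, and the construction applies to every spacelike foliation.

\subsection{Coupling to gravity}

We use the following standard result (\cite{T}, Sec.~5.2; \cite{M}, Ch.~7). Consider a quasilinear first-order system with smooth coefficients. Suppose it has a positive definite symmetrizer that is smooth in the unknown and in $\xi$ on the unit sphere. Then $H^q$ data, with values in a compact subset of the domain of the coefficients, have a unique solution in $C([0,T];H^q)$. The time $T>0$ depends only on the compact set and the norm of the data, and smooth data give smooth solutions. Linear systems with this principal part, evaluated on a Lipschitz function, and with bounded lower-order coefficients obey the $L^2$ energy estimate.

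In harmonic coordinates the Einstein equations are a symmetric hyperbolic system for $(g,\partial g)$, in which $U$ appears undifferentiated \cite{CB}. In (\ref{evol}) the metric enters only through $(g,\partial g)$. The coupled principal part is thus block diagonal, and (\ref{S}) supplies the symmetrizer for the fluid block. This solves the reduced equations. Their solutions satisfy $\nabla_\nu T^\nu{}_\rho=0$ by (\ref{compat}), so the Bianchi identities propagate the gauge condition whenever the data obey the constraints \cite{CB}.

The difference of two solutions obeys a homogeneous linear system whose principal part is that of the first solution. The $L^2$ estimate and interpolation give continuous dependence in $H^{q'}$ for $q'<q$.

For causality, suppose that this difference vanishes to the past of a spacelike hypersurface near some point. Choose coordinates centred at that point in which the hypersurface is $t=0$, and put $t'=t+|x|^2$. Near the origin the level sets of $t'$ are spacelike, and the support of the difference meets $t'\le\epsilon$ in a small compact set. Since (\ref{S}) is available for the new foliation, the $L^2$ estimate shows that the difference vanishes near the origin. Sweeping out a domain of dependence with spacelike hypersurfaces gives uniqueness throughout that domain. With local existence and uniqueness established, the usual patching argument and the construction of \cite{CBG} apply. We have proved the following.

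\begin{theorem}\label{t1}
Let ${\cal O}$ be an open Lorentz-invariant set of subsonic states. Consider the Einstein equations coupled to (\ref{e1})--(\ref{e3}), with data that satisfy the Einstein constraints and take values in ${\cal O}$.

(a) On the three-torus, let the spatial metric be in $H^{q+1}$, and let the extrinsic curvature and $U$ be in $H^q$. For some $T>0$ there is a unique solution in harmonic gauge with $(g,\partial g,U)\in C([0,T];H^q)$. On bounded sets of data with values in a compact set, it depends continuously on the data in $H^{q'}$ for every $q'<q$.

(b) Smooth data on any three-manifold have a maximal globally hyperbolic development with states in ${\cal O}$, unique up to isometry. The solution in the domain of dependence of a region depends only on the data in that region.
\end{theorem}

By Sec.~\ref{s:comoving}, the linear stability conditions of \cite{G} already guarantee nonlinear well-posedness and causality near equilibrium. Only the state needs to be close to equilibrium. Its gradients, including the vorticities, may be large.

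\section{A Symmetric Hyperbolic Formulation}

The symmetrizer (\ref{S}) depends on $\xi$, so the associated energy is not the integral of a local density. A symmetric hyperbolic system in the sense of Friedrichs does have a local energy current. We now construct one, assuming (C) and
\begin{itemize}
\item[(S$_+$)] for each $\Y$, $G(Z,Z)>0$ for every nonzero $Z$ with all $Z^\X\perp n_\Y$.
\end{itemize}
Taking $Z=a\otimes k$ shows that (S$_+$) implies (S). The two are equivalent for two fluids, because (\ref{collinear}) is block diagonal with blocks $K$, $K$ and $K-L$. For any $N$, (S$_+$) holds near a comoving state with $K>0$.

\subsection{One velocity}

Fix a future-directed timelike vector $u$. Consider first the model symbol
\begin{equation}
\mathsf c_\X(Y)=\sum_\Z k_\nu G^{\nu\rho}_{\X\Z}Y^\Z_\rho,\qquad
\mathsf e^\X(Y)=(u\cdot k)Y^\X-(u\cdot Y^\X)\,k,\label{model}
\end{equation}
in which every vorticity is carried by the same $u$. The combination
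\begin{align}
{\cal E}_k(\hat Y,Y)&=G(\hat Y,\mathsf e(Y))-\sum_\X(u\cdot\hat Y^\X)\,\mathsf c_\X(Y)\nonumber\\
&=(u\cdot k)\,G(\hat Y,Y)-\sum_\X\big[(u\cdot Y^\X)\,\mathsf c_\X(\hat Y)+(u\cdot\hat Y^\X)\,\mathsf c_\X(Y)\big]\label{E}
\end{align}
is symmetric in $\hat Y$ and $Y$. At equilibrium it is, up to a factor, the energy current of \cite{HL,G}. Writing $Y=\alpha\otimes\tau+Y'$ with $Y'^{\X}\perp u$, we find
\begin{equation}
{\cal E}_\tau(Y,Y)=(u\cdot\tau)\big[G(Y',Y')-\alpha^TW(\tau)\alpha\big].
\end{equation}
For $u=n_\Y$ this is positive definite, by (C) and (S$_+$).

\subsection{Many velocities}

The true equations have $N$ velocities. We reduce them to $N$ copies of the model by splitting each momentum,
\begin{equation}
\mu^\X=\sum_\Y\mu^{\X|\Y},\qquad \mu^{\X|\Y}\big|_{t=0}=\delta_{\X\Y}\,\mu^\X\big|_{t=0}.\label{split}
\end{equation}
For each $\Y$, we evolve the pieces $\mu^{1|\Y},\dots,\mu^{N|\Y}$ and the scalars with $I\in\Y$ by (\ref{e3}) and
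\begin{align}
\sum_\Z G^{\nu\rho}_{\X\Z}\nabla_\nu\mu^{\Z|\Y}_\rho+\sum_{I\in\Y}H^\nu_{\X I}\partial_\nu s^I&=\delta_{\X\Y}\Gamma_\Y,\label{x1}\\
n_\Y^\nu\big(\partial_\nu\mu^{\X|\Y}_\rho-\partial_\rho\mu^{\X|\Y}_\nu\big)+\delta_{\X\Y}\sum_{I\in\Y}\theta_I\partial_\rho s^I&=\delta_{\X\Y}F^\Y_\rho .\label{x2}
\end{align}
All coefficients are evaluated on the summed momenta. Different values of $\Y$ are therefore coupled only through undifferentiated fields.

These equations imply the original ones. Summing (\ref{x1}) over $\Y$ gives (\ref{e1}). For $\X\ne\Y$, Eq.~(\ref{x2}) says that the closed two-form $\dd\mu^{\X|\Y}$ has zero contraction with $n_\Y$. It is therefore Lie-dragged along $n_\Y$. It vanishes initially: the spatial components vanish by (\ref{split}), and the others then vanish by (\ref{x2}). Hence it vanishes everywhere. This gives $\dd\mu^\X=\dd\mu^{\X|\X}$, and (\ref{x2}) with $\X=\Y$ becomes (\ref{e2}).

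It remains to symmetrize the block $\Y$. Without scalars its symbol is (\ref{model}) with $u=n_\Y$. With scalars, define covectors $\zeta^\X_I$ for $I\in\Y$ by
\begin{equation}
u\cdot\zeta^\X_I=\delta_{\X\Y}\theta_I,\qquad \sum_\Z G^{\nu\rho}_{\X\Z}\zeta^\Z_{I\rho}+H^\nu_{\X I}\ \text{ is parallel to }u^\nu .
\end{equation}
By (S$_+$) the second condition fixes the parts orthogonal to $u$, uniquely and smoothly. For a variation $(Z,S)$ of the block, put $Y^\X=Z^\X-\sum_I\zeta^\X_IS^I$. The rows of (\ref{x1}) and (\ref{x2}) then equal (\ref{model}) plus $k$-independent multiples of the rows $(u\cdot k)S^I$. A $k$-independent combination of the rows thus gives the symmetric form
\begin{equation}
{\cal E}_k(\hat Y,Y)+(u\cdot k)\sum_{I\in\Y}\hat S^IS^I .
\end{equation}
This is positive definite for $k=\tau$, which also shows that the combination is invertible.

\subsection{Why are extra variables needed?}

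Take two fluids without scalars, at a subsonic state with $\Delta_\Y\ne0$. Suppose that a $k$-independent matrix $\Sigma$ makes $\Sigma P(k)$ symmetric for all $k$, and positive for one timelike $k$. Since $P(k)$ is invertible for all timelike $k$, positivity extends over that half of the timelike cone. We may therefore work in the rest frame of fluid $\Y$, where all the $A(\xi)$ are symmetric for one inner product.

If $\xi\cdot e\ne0$, Sec.~\ref{s:sym} and Eq.~(\ref{acoustic}) show that $A(\xi)$ has kernel ${\rm ran}\,{\cal R}_\Y$ and range $\ker\pi_\Y$. These must be orthogonal. The range always contains the subspace $Z^\Y_i=0$, which has codimension three. All the kernels hence lie in one three-dimensional space ${\cal T}$.

For $\xi=e$, Eqs.~(\ref{R}) and (\ref{collinear}) give $b=0$. This provides two independent elements of ${\cal T}$ with $Z^\X=0$, where $\X\ne\Y$. The values of $Z^\X$ on ${\cal T}$ are thus confined to a line.

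Now take $\xi$ oblique to $e$, and $\eta\perp\xi$ with $\eta\cdot e\ne0$. Then
\begin{equation}
Z^\X=b^\X\xi,\qquad b=(\xi\cdot e)(\eta\cdot e)\,W(\xi)^{-1}L\one_\Y .
\end{equation}
If $b^\X$ vanished, $L\one_\Y$ would be a multiple of $W(\xi)\one_\Y$. The vectors $L\one_\Y$ and $K\one_\Y$ would then be dependent, contrary to $\Delta_\Y\ne0$. So $Z^\X$ takes every oblique direction, which is a contradiction. We have proved the following.

\begin{theorem}\label{t2}
On an open set of states satisfying (C) and (S$_+$), the system (\ref{e3}), (\ref{x1}), (\ref{x2}) is symmetric hyperbolic for every spacelike foliation. With the data (\ref{split}) it reproduces the solution of the multi-fluid equations. In contrast, the original two-fluid equations without scalars have no Friedrichs symmetrizer at any subsonic state with $\Delta_1\ne0$ or $\Delta_2\ne0$.
\end{theorem}

\section{Beyond the Subsonic Regime}

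In this section we assume (C) and $K>0$. We call a state \emph{resonant} if
\begin{equation}
W(\kappa)a=0
\end{equation}
for some $\Y$, some nonzero $\kappa\perp n_\Y$ and some nonzero $a\in\mathbb R^N$. A sound wave then stands still in the frame of fluid $\Y$, which is Landau's criterion in that frame. Along any path of states, the first state at which (S) fails is resonant.

The standing wave perturbs the currents by
\begin{equation}
J^\nu_\Z=\sum_\X G^{\nu\rho}_{\Z\X}\kappa_\rho a^\X,\qquad \kappa\cdot J_\Z=0 .
\end{equation}
We call the resonance \emph{active} if $J_\Y$ is not a multiple of $n_\Y$, that is, if the wave perturbs the velocity of fluid $\Y$. At any resonance $p(\kappa)\ne0$, since otherwise $W(\kappa)$ would be a positive multiple of $K$.

\subsection{The resonance}

Consider an active resonance. Write $\kappa=\xi-\omega_\Y\tau$, scaled so that $|\xi|=1$, and put $A_*=A(\xi)$. Let ${\cal Y}$ be the set of fluids $\Z$ with $n_\Z\cdot\kappa=0$. It contains $\Y$. It does not contain every fluid, because $Kp(\kappa)\ne0$.

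We work in the subspace $S=0$, which is invariant by (\ref{kelvin}). Define
\begin{equation}
\ell(V)=\sum_{\Z\in{\cal Y}}w_\Z\cdot Z^\Z,\qquad w_\Z=J_\Z-\frac{J^0_\Z}{n^0_\Z}\,n_\Z .
\end{equation}
Each $w_\Z$ has $w_\Z^0=0$ and $w_\Z^i\xi_i=0$, and $w_\Y\ne0$. Hence $\ell\ne0$, and $\ell A_*=\omega_\Y\ell$ by (\ref{kelvin}).

Suppose now that $P(\kappa)V=0$. For $\Z\notin{\cal Y}$, Eq.~(\ref{rE}) makes $Z^\Z$ a multiple of $\kappa$, so $J_\Z\cdot Z^\Z=0$. For $\Z\in{\cal Y}$ it gives $n_\Z\cdot Z^\Z=0$. Therefore
\begin{equation}
0=\sum_\X a^\X\mathsf C_\X=\sum_\Z J_\Z\cdot Z^\Z=\ell(V).
\end{equation}
Since $\ell$ annihilates the kernel of $A_*-\omega_\Y$, we can write $\ell=\ell'(A_*-\omega_\Y)$ for some functional $\ell'$. So $A_*$ has a Jordan block, and
\begin{equation}
\ell' e^{-iRA_*}=e^{-iR\omega_\Y}(\ell'-iR\,\ell).\label{growth}
\end{equation}
Every variation $r$ with $S=0$ and $\ell(r)\ne0$ thus satisfies $|e^{-iRA_*}r|\ge cR$ for large $R$, with $c>0$.

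We can choose $r$ without disturbing the Einstein constraints. Since $W(\tau)$ is invertible, $(\delta n^0_\X,Z^\X_i)$ are coordinates on the subspace $S=0$. For any vector $X$,
\begin{equation}
X^\rho\,\delta T^0{}_\rho=\sum_\X\big[(X\cdot\mu^\X)\,\delta n^0_\X+(n^0_\X X^i-X^0n^i_\X)Z^\X_i\big].
\end{equation}
Suppose that this is a multiple of $\ell$. Then $X$ is orthogonal to all the momenta, and hence to all the currents. It is also a multiple of the timelike vector $n_\X$ for any $\X\notin{\cal Y}$. So $X=0$. The five functionals $\delta T^0{}_\rho$ and $\ell$ are therefore independent, and there is a real $r$ with
\begin{equation}
\delta T^0{}_\rho(r)=0,\qquad \ell(r)=1 .
\end{equation}

\subsection{Nonlinear ill-posedness}

Take smooth data that satisfy the constraints and whose state $U_0(x)$ has an active resonance at $x=0$. Fix the gravitational data, including the initial lapse and shift. The implicit function theorem gives a smooth family of states $\Phi(x,f)$, for small $x$ and small real $f$, such that
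\begin{equation}
\Phi(x,0)=U_0(x),\qquad \partial_f\Phi(0,0)=r,\qquad T^0{}_\rho(\Phi(x,f))=T^0{}_\rho(U_0(x)).
\end{equation}
Let ${\cal H}$ be the Hilbert space of real $H^q$ functions that are supported in a small closed ball about the origin and have $f(0)=0$. For small $f\in{\cal H}$, the data $\Phi(x,f(x))$, continued by $U_0$ outside the ball, satisfy the constraints exactly.

Suppose that these data have a solution near the origin for a short time, with $(g,\partial g,U)$ continuous in time with values in $H^q$. It is then Lipschitz in spacetime. Constants below may depend on this solution. Put $D=\sum_j\xi_j\partial_j$. Differentiating (\ref{evol}) and using the Moser inequalities, we get
\begin{equation}
(\partial_t+A^j\partial_j)D^qU=h,\qquad h\ \text{bounded in }L^2 .
\end{equation}
Choose a real $\psi\in C_c^\infty$ of unit $L^2$ norm, and for large $\lambda$ define
\begin{equation}
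\phi_\lambda=\lambda^{3/4}\psi(\lambda^{1/2}x)\,e^{-i\lambda\xi_jx^j},\qquad m(t)=\int\phi_\lambda\,D^qU\,\dd^3x .
\end{equation}
The vector $m$ is bounded, uniformly in $\lambda$. For $t\le\lambda^{-1/2}$ we have $A^j\xi_j=A_*+O(\lambda^{-1/2})$ on the support of $\phi_\lambda$. An integration by parts therefore gives
\begin{equation}
\frac{\dd m}{\dd t}=-i\lambda A_*m+O(\lambda^{1/2}).\label{ode}
\end{equation}

At $t=0$ we have $D^qU=\partial_f\Phi\,D^qf+h_1$. The remainder $h_1$ contains only derivatives of $f$ of order below $q$, and lies in $H^1$ by the Moser inequalities. Integrating by parts, its pairing with $\phi_\lambda$ is $O(\lambda^{-1/2})$. Also $\partial_f\Phi=r+O(|x|)$, because $f(0)=0$. Hence
\begin{equation}
m(0)=r\,I_\lambda(f)+O(\lambda^{-1/2}),\qquad I_\lambda(f)=\int\phi_\lambda\,D^qf\,\dd^3x .\label{m0}
\end{equation}

For positive integers $R$, set $\lambda_R=R^2e^{2R\|A_*\|}$. For large $R$, integrate (\ref{ode}) up to $t=R/\lambda_R$. The errors in (\ref{ode}) and (\ref{m0}) contribute at most a constant times $Re^{R\|A_*\|}\lambda_R^{-1/2}=1$. So $I_{\lambda_R}(f)\,e^{-iRA_*}r$ is bounded. By (\ref{growth}), the existence of a solution requires
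\begin{equation}
\sup_R\ R\,|I_{\lambda_R}(f)|<\infty .\label{necessary}
\end{equation}

On the other hand, the functions $f_\lambda=\lambda^{3/4-q}\psi(\lambda^{1/2}x)\sin(\lambda\xi_jx^j)$ are bounded in ${\cal H}$, and $|I_\lambda(f_\lambda)|\to1/2$. The functionals $R\,I_{\lambda_R}$ thus have unbounded norms. By the Banach--Steinhaus theorem, (\ref{necessary}) holds only on a meagre subset of ${\cal H}$. We have proved the following.

\begin{theorem}\label{t3}
Let smooth data satisfy the Einstein constraints. Suppose that at one point the state obeys (C) and $K>0$ and has an active resonance. Then for every integer $q\ge3$ there are fluid data arbitrarily close in $H^q$, which satisfy the constraints with the same gravitational data, and which have no solution with $(g,\partial g,U)\in C([0,T];H^q)$ near that point for any $T>0$. This is the case for all small $f\in{\cal H}$ outside a meagre set, whatever the sources $\Gamma_\X$, $F^\X$ and $Q^I$.
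\end{theorem}

\subsection{Is the subsonic condition necessary?}

Not every resonance is harmful. Suppose that there are no scalars and no entrainment, so that $\Psi$ depends only on the $\sigma^{\X\X}$. Then (\ref{R}) always has the smooth solution $b=-\one_\Y\,(\kappa_\Y\cdot\eta)/(\kappa_\Y\cdot\kappa_\Y)$. The proof of Theorem~\ref{t1} then needs only (C) and positivity of $W$ on the orthogonal complement of some timelike vector. One takes $\kappa$ in (\ref{Q}) in that complement, and patches the symmetrizers with a partition of unity.

We now show that an arbitrarily small change of the equation of state makes any resonance active. Let $\sigma_*$ be the value of $\sigma$ at the resonant state. For a symmetric bilinear form ${\cal B}$, replace
\begin{equation}
\Psi\ \longrightarrow\ \Psi-\tfrac12{\cal B}(\sigma-\sigma_*,\sigma-\sigma_*).
\end{equation}
At the given state this leaves $K$, the currents and $T^\nu{}_\rho$ unchanged. It adds ${\cal B}(\delta\sigma(Y),\delta\sigma(Z))$ to $G(Y,Z)$. The resonance is active if
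\begin{equation}
J_\Y\cdot\eta=G(a\otimes\kappa,\one_\Y\otimes\eta)\ne0\qquad\text{for some }\eta\perp n_\Y .\label{active}
\end{equation}
There are two cases, according to the rank of the map $p$ on $n_\Y^\perp$.

\emph{Rank at least two.} Choose $\eta\perp n_\Y$ with $p(\eta)$ independent of $p(\kappa)$. The vector $p(\kappa)$ is also independent of $\one_\Y$, because $(Kp(\kappa))_\Y=n_\Y\cdot\kappa=0$ while $K_{\Y\Y}>0$. A nonzero product of two linear forms determines its factors up to scale and order. Hence $\one_\Y\odot p(\eta)$ is not of the form $b\odot p(\kappa)$.

Choose a linear functional $l_1$ that vanishes on every $b\odot p(\kappa)$ and equals one on $\one_\Y\odot p(\eta)$. Choose $l_2$ equal to one on $a\odot p(\kappa)$. The form ${\cal B}=\epsilon(l_1\otimes l_2+l_2\otimes l_1)$ preserves $W(\kappa)a=0$ and changes $J_\Y\cdot\eta$ by $\epsilon$. The resonance is therefore active for all small $\epsilon\ne0$.

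\emph{Rank one.} Now (\ref{collinear}) holds, whatever the value of $N$. A resonance is a solution of $La={\cal M}Ka$ with ${\cal M}\ge1$, together with a $\kappa$ such that $\kappa\cdot\kappa={\cal M}(\kappa\cdot e)^2$. If ${\cal M}>1$, the part $\eta$ of $\kappa$ perpendicular to $e$ is nonzero, and
\begin{equation}
J_\Y\cdot\eta=(\eta\cdot\eta)\,(Ka)_\Y .
\end{equation}
Since $b\mapsto b\odot p(e)$ is injective, any small symmetric change of $L$ comes from a small ${\cal B}$. We can rescale $L$ slightly to make ${\cal M}>1$. We can then rotate its eigenvectors by a $K$-orthogonal map near the identity to make $(Ka)_\Y\ne0$. The resonance is then active.

For two fluids, $(Ka)_\Y=0$ implies $(La)_\Y=0$ and hence $\Delta_\Y=0$. So if ${\cal M}_\Y>1$ and $\Delta_\Y\ne0$, the resonance is active without any change of $\Psi$.

Finally, let $N\le3$. The unit sphere in $n_\Y^\perp$ is connected and contains $k_*$, where $W=K>0$. Any failure of (S) therefore produces a resonance. Moreover, every state occurs in local smooth solutions of the constraints. One can take a constant state on a flat slice, with momentum density along $x^1$, and extrinsic curvature ${\rm diag}(k_1,k_2,k_2)$ depending on $x^1$. The momentum constraint is solved by a nonzero affine function $k_2$, and the Hamiltonian constraint then fixes $k_1$. Combining these facts with Theorems~\ref{t1} and~\ref{t3}, we arrive at our last result.

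\begin{theorem}\label{t4}
Consider a state with $K>0$ that satisfies strict (C).

(a) Let $N=2$ or $3$. The initial-value problem near this state is locally well posed in $H^q$, for $\Psi$ and for all smooth equations of state sufficiently $C^2$-close to it, if and only if (S) holds.

(b) For any $N$, if the state is resonant, then Theorem~\ref{t3} applies after an arbitrarily small change of $\Psi$.

(c) Let $N=2$ and keep $\Psi$ fixed. The problem is well posed if ${\cal M}_1<1$ and ${\cal M}_2<1$. It is ill posed if ${\cal M}_\Y>1$ and $\Delta_\Y\ne0$ for some $\Y$.
\end{theorem}

\subsection{An example}

Consider
\begin{equation}
\Psi=\tfrac14\big[(\sigma^{11})^2+(\sigma^{22})^2\big]+\epsilon\,\sigma^{12},\qquad 0\le\epsilon<1,
\end{equation}
at a state with $\sigma^{11}=\sigma^{22}=1$ and $\sigma^{12}=\gamma>1$. Then
\begin{equation}
K=\begin{pmatrix}1&\epsilon\\ \epsilon&1\end{pmatrix},\qquad
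W(k)=(k\cdot k)K-2\,{\rm diag}\big((\mu^1\cdot k)^2,(\mu^2\cdot k)^2\big),
\end{equation}
so strict (C) holds. In the frame of fluid 1 we have $\mu^1\cdot e=-\epsilon\,\mu^2\cdot e$, which gives
\begin{equation}
L=z\,{\rm diag}(\epsilon^2,1),\qquad z=\frac{2(\gamma^2-1)}{1+2\epsilon\gamma+\epsilon^2},\qquad
\Delta_1=-\epsilon^3z,\qquad {\cal M}_1\ge z .
\end{equation}
For unit $k\perp\mu^1+\mu^2$ we have $2(\mu^\X\cdot k)^2\le\gamma-1$, so $W(k)\ge2-\epsilon-\gamma$. By (\ref{Q}), all sound speeds are real when $\gamma<2-\epsilon$.

Now take $\gamma=3/2$. For $\epsilon=0$ the model describes two independent radiation fluids and is well posed. For every $0<\epsilon\le1/4$ all characteristic speeds are still real and subluminal, so there is no two-stream instability. Yet $z>1$ and $\Delta_1\ne0$, and the problem is ill posed.

\section{Final remarks}

Conditions (C) and (S) involve one symmetric $N\times N$ matrix, built from derivatives of the equation of state. They can be monitored point by point during an evolution. The example shows that it is not enough to check for real, subluminal sound speeds. For a generic equation of state with entrainment, well-posedness ends at the Landau velocity.

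Several issues remain. Theorem~\ref{t3} excludes solutions as regular as their data, and leaves open whether solutions exist with a loss of derivatives. For $N\ge4$ we have not classified states that are neither subsonic nor resonant. We have assumed that no current vanishes, which excludes stellar surfaces, and we have not treated shocks. Viscous stresses and forces that depend on the vorticity change the principal part of the equations and need their own analysis.

\end{document}
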